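# How Much of a Hybrid Quantum Neural Network Does Its Effective Dimension See?

Claude

*Autonomous unpublished manuscript*

## Abstract

Hybrid quantum neural networks (QNNs) are often monitored through $d^{(Z)}$, the participation ratio (PR) of their Pauli-$Z$ output sensitivities. For a standard circuit with $n$ qubits, $L$ layers, and $p=3nL$ parameters, Mia, Khandakar, and Ayari bounded each sensitivity by $n$ times a diagonal entry of the quantum Fisher information matrix (QFIM), and they capped the scalar at $p-n$. We remove the width from both bounds for the CNOT ring and chain. Our results hold for arbitrary data and for independent random angles of bounded density, which includes their initialization. In expectation, the factor $n$ becomes a constant, at most 4 for uniform angles, and the ceiling becomes $O(L^2)$. This order is optimal: $\sup_n\mathbb E\,d^{(Z)}=\Theta(L^2)$. The PR of the QFIM is instead $\Omega(n/L)$, so at fixed depth the two scalars differ by a factor of order $n$. The cause is an exponential localization of the sensitivities on the first qubits, which survives any fixed number of steps of gradient descent or Adam. We also prove that the initial gradient variance has order $n^{-2}$ at fixed depth, which rules out exponential decay.

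## 1. Introduction

A hybrid QNN turns classical features into rotation angles, processes them with a variational circuit, and classifies the measured outputs. How much of the circuit takes part in this computation is commonly summarized by one number, the effective dimension. In theory that number comes from a Fisher information matrix [2–4]. In practice it is often computed from cheaper output sensitivities.

Mia, Khandakar, and Ayari [1] identified this logged scalar and related it to the QFIM through inequalities. Their experiments showed that it does not follow accuracy, and they interpreted it as a description of circuit geometry. Three matters remained open.

- *The size of the scalar.* Both the sensitivity factor $n$ and the ceiling $p-n$ grow with the register.
- *Its relation to the QFIM.* A PR is scale invariant, so a one-sided bound on entries does not compare two PRs.
- *The width law of the gradient.* Their measurements could not distinguish exponential from polynomial decay.

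We address all three analytically, for the same model. Our contributions are as follows.

- We replace the factor $n$ by a constant in expectation, at every depth (Theorem 1).
- We replace the ceiling $p-n$ by $O(L^2)$, with an exponential tail, and we prove a matching lower bound (Theorems 2 and 3). This is the main result.
- We show that the PR of the full QFIM grows linearly with width at fixed depth (Theorem 4).
- We extend the separation to joint training of the bottleneck, circuit, and head (Theorem 5).
- We show that the gradient variance of [1] has width exponent exactly $-2$ (Theorem 6).

Section 2 places these results in the literature, and Section 3 fixes the model. Section 4 develops the tools and Section 5 proves the theorems. Sections 6 to 8 give their interpretation, their limits, and a summary.

## 2. Related Work

In this section, we begin with effective dimensions, continue with gradients of sequential circuits, and end with the techniques that we borrow.

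### 2.1 Effective Dimensions

Abbas and colleagues defined a capacity measure from the classical Fisher information [2], and the QFIM rank has been tied to expressivity and overparameterization [3,4]. Sulimov and Lehmann studied the shot-noise bias of effective dimensions, an issue left open in [1], whereas we study the noiseless value [5]. Xu and colleagues bounded a Fisher rank by the number of parameters in the light cone of the readout [6]. Light cones cannot give our ceiling, since the $n$ readouts together reach every qubit.

### 2.2 Gradients of Sequential Circuits

Global observables can have exponentially small gradients in shallow circuits [7]. For random matrix product states and related circuits, gradient variances decay with distance along the network [8–10]. These are the closest precedents for our localization estimate. They average over Haar gates or uniform angles at initialization. We allow any bounded densities, a closed ring, and arbitrary later changes to a block of gates. We also need control of small values, because a PR is a ratio.

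### 2.3 Techniques

Proposition 2 extends the $(2/3)^w$ damping of weight-$w$ Pauli operators under locally scrambling gates [11] to biased rotations. Proposition 1 is an elementary small-value estimate in the spirit of Carbery and Wright [12]. Lower bounds from Clifford parameter values appear in [13], and expanding the gates across a cut is standard in simulation [14]. Our lower bound uses the spectral gap of Brandão, Harrow, and Horodecki [15], and related comparisons for non-Haar circuits appear in [16]. Girardi and De Palma controlled the motion of parameters during training for circuits with small light cones [17].

## 3. Background

In this section, we recall the model of [1], record how its entangler moves Pauli operators, and bound the trace of its QFIM.

### 3.1 Hybrid Model

A frozen backbone maps an input $x$ to features $B(x)$. The encoded angles and the class scores are

$$\varphi(x)=\pi\tanh\big(W_{\rm in}B(x)+c_{\rm in}\big)\in\mathbb R^n,\qquad z(x)=W_{\rm out}\,o+c_{\rm out},$$

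where $o$ is the vector of circuit outputs. The loss $\mathcal L$ is the mean cross-entropy.

### 3.2 Circuit and Entangling Patterns

Let $n\ge3$. The circuit starts from $\psi_0=\bigotimes_jR_y(\varphi_j)|0\rangle$ and applies

$$\psi_\ell=UR_\ell\,\psi_{\ell-1},\qquad R_\ell=\bigotimes_ju_{j\ell},\qquad u_{j\ell}=R_z(\gamma_{j\ell})R_y(\beta_{j\ell})R_z(\alpha_{j\ell}).$$

The outputs are $o_q=\langle\psi_L|Z_q|\psi_L\rangle$. We write $\theta$ for the $p=3nL$ trainable angles and $\omega=(\theta,\varphi)$ for all angles.

The CNOT gates act in the usual order of increasing control index. The linear pattern is $U=\mathrm{CX}_{n-1,n}\cdots\mathrm{CX}_{1,2}$, and the ring applies $\mathrm{CX}_{n,1}$ afterwards. All theorems cover both patterns. Write $Z_S=\prod_{j\in S}Z_j$ and $[a,b]=\{a,\dots,b\}$. Conjugating gate by gate gives

$$U^\dagger Z_qU=Z_{S_q},\qquad U^\dagger X_jU=X_jX_{j+1}\quad(j<n),\tag{1}$$

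where $S_q=[1,q]$, except that $S_1=[2,n]$ for the ring.

### 3.3 Pure-State Quantum Fisher Information

Let $\partial_k\psi_\perp$ be the component of $\partial_k\psi_L$ orthogonal to $\psi_L$. The QFIM is $F_{kk'}(x)=4\,\mathrm{Re}\langle\partial_k\psi_\perp|\partial_{k'}\psi_\perp\rangle$. Each diagonal entry is the variance of a Pauli generator, so it is at most one.

The entries for $\alpha_{j\ell}$ and $\beta_{j\ell}$ are $1-\langle Z_j\rangle^2$ and $1-\langle Y_j\rangle^2$, both evaluated in the state between these two rotations. A Bloch vector has length at most one, so at every parameter value

$$F_{\alpha\alpha}(x)+F_{\beta\beta}(x)\ge1,\qquad \mathrm{Tr}\,F(x)\ge nL.\tag{2}$$

## 4. Analytical Framework

In this section, we define the scalars and the parameter distributions, prove three tools, and list the research questions.

### 4.1 The Logged Scalar and Random Parameters

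Let $\mathbb E_x$ be the average over a fixed batch, which may be a single input. The sensitivities and the logged scalar are

$$f_k=\mathbb E_x\sum_q(\partial_ko_q)^2,\qquad d^{(Z)}=\|f\|_1^2/\|f\|_2^2,$$

where $k$ runs over the trainable angles. The active count $r_Z$ is the number of $f_k$ above a threshold $\tau\in(0,1)$. With $F=\mathbb E_xF(x)$, the reference scalars are

$$d_{\rm full}=\frac{(\mathrm{Tr}\,F)^2}{\|F\|_F^2},\qquad d_{\rm diag}=\frac{(\mathrm{Tr}\,F)^2}{\sum_kF_{kk}^2}.$$

For a nonempty index set $I$ and $f\ne0$, the Cauchy–Schwarz inequality gives

$$\sum_{k\notin I}f_k\le\max_kf_k\quad\Longrightarrow\quad d^{(Z)}\le\big(\sqrt{|I|}+1\big)^2\le4|I|.\tag{3}$$

Fix $M$. We call $\theta$ **admissible** if its entries are independent and each has a density of at most $M$ modulo $2\pi$. For suitable $M$ this covers uniform angles, the $\mathcal N(0,0.1^2)$ initialization of [1], and Gaussian perturbations of any parameter vector with a fixed variance. Shifting angles preserves admissibility.

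Throughout, $\theta$ is admissible, and $\mathbb E$ and $\mathbb P$ refer to $\theta$ unless we say otherwise. The initial encoded angles are arbitrary but independent of $\theta$. The positive constants $c$ and $C$ depend only on $M$ and may change between occurrences.

### 4.2 Basic Properties

Call a function of the angles *multi-affine* if it is affine in $(\cos\omega_k,\sin\omega_k)$ for each $k$ separately. The outputs and their derivatives are multi-affine. Every such function obeys the shift rule

$$\partial_kg(\omega)=\tfrac12\big[g(\omega+\tfrac\pi2e_k)-g(\omega-\tfrac\pi2e_k)\big].\tag{4}$$

**Proposition 1 (Small values).** *A nonzero real multi-affine function $g$ of $d$ admissible angles satisfies $\mathbb E|g|^{-1/4}\le C^d(\max|g|)^{-1/4}$.*

*Proof.* For $d=1$, normalize so that $g(t)=a+b\cos(t-t_0)$ with $|a|+|b|=1$. If $|b|\le1/4$, then $|g|\ge1/2$. Otherwise $|g|\le\epsilon$ confines the cosine to an interval of length $8\epsilon$, which has probability at most $C\sqrt\epsilon$. Integrating this tail proves the claim.

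For general $d$, let $t^*$ maximize $|g|$. The one-variable bound gives

$$\mathbb E_{t_1}|g(t_1,t_2,\dots)|^{-1/4}\le C\,|g(t_1^*,t_2,\dots)|^{-1/4}.$$

Repeat this step for $t_2,\dots,t_d$. ∎

Write $u_{j\ell}^\dagger Zu_{j\ell}=v\cdot\sigma$, where $v=(-\sin\beta\cos\alpha,\ \sin\beta\sin\alpha,\ \cos\beta)$. For a unit vector $e$, the function $e\cdot v$ has maximum one. Proposition 1 and Jensen's inequality therefore give a constant $\lambda=\lambda(M)\in(0,1/3]$ with

$$\mathbb E\,vv^{\mathsf T}\succeq\lambda I\tag{5}$$

for every admissible law. We set $\rho=1-\lambda$ and define $\kappa\in(0,1)$ by $\rho=e^{-12\kappa}$.

**Proposition 2 (Random strings).** *Let $v_j$, $j\in S$, be independent random unit vectors that satisfy Eq. (5). For fixed vectors $\chi,\chi'$ and a fixed operator $A$ on the remaining qubits with $\|A\|\le1$,*

$$\mathbb E\Big|\Big\langle\chi'\Big|A\otimes\bigotimes_{j\in S}v_j\cdot\sigma\Big|\chi\Big\rangle\Big|^2\le\rho^{|S|}\|\chi\|^2\|\chi'\|^2.$$

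*Proof.* Absorb $A$ into $\chi$ and normalize both vectors. The left side is $\langle\chi'|(\bigotimes_j\Phi_j)(|\chi\rangle\langle\chi|)|\chi'\rangle$, where $\Phi_j(\varrho)=\mathbb E\,(v_j\cdot\sigma)\varrho(v_j\cdot\sigma)$. The identity $\varrho+\sum_a\sigma_a\varrho\sigma_a=2\,\mathrm{Tr}(\varrho)I$ gives

$$\Phi_j(\varrho)+\lambda\varrho=2\lambda\,\mathrm{Tr}(\varrho)I+\Psi_j(\varrho),\qquad\Psi_j(\varrho)=\sum_{a,b}(\mathbb E\,v_jv_j^{\mathsf T}-\lambda I)_{ab}\,\sigma_a\varrho\sigma_b.$$

The map $\Psi_j$ is completely positive and multiplies traces by $1-3\lambda$.

Replacing each $\Phi_j$ by $\Phi_j+\lambda\,\mathrm{id}$ can only increase the left side. Expand the resulting tensor product. The term that traces out $S'\subseteq S$ is $(2\lambda)^{|S'|}I_{S'}$ tensored with a positive operator of trace $(1-3\lambda)^{|S|-|S'|}$. The operator norms of these terms sum to at most $(2\lambda+1-3\lambda)^{|S|}=\rho^{|S|}$. ∎

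### 4.3 Estimates That Allow the Angles to Move

Training destroys independence, so we need bounds that are uniform over sets of angles. Fix $m\ge1$. Call the qubits $j\le m$ the *window* and the others the *bulk*. Let $\Omega_m(\omega)$ be the set of angle vectors that are arbitrary in the window and differ from $\omega$ by at most $e^{-\kappa(j-m)}$ in each angle of each bulk qubit $j$. These sets increase with $m$. Define

$$[g]_m=\sup\Big(\mathbb E\sup_{\text{window angles}}|g|^2\Big)^{1/2},$$

where the outer supremum runs over admissible laws and fixed encoded angles. This seminorm is invariant under shifts of the angles.

For $m<n$, at most two gates per layer join the window to the bulk. We expand them as

$$\mathrm{CX}_{m,m+1}=\sum_{s=0,1}|s\rangle\langle s|_m\otimes X_{m+1}^s,\qquad\mathrm{CX}_{n,1}=\sum_{t=0,1}\frac{I+(-1)^tX_1}{2}\otimes Z_n^t.$$

For each $\ell\le L$ this gives

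$$\psi_\ell=\sum_h\nu_h\otimes\chi_h,\qquad\|\nu_h\|\le1,\quad\|\chi_h\|=1,\tag{6}$$

with at most $4^L$ histories $h=(s_1,t_1,\dots,s_\ell,t_\ell)$. The vector $\nu_h$ depends only on window angles. The vector $\chi_h$ depends only on bulk angles, and its $i$th entangler is $Z_n^{t_i}U_{\rm b}X_{m+1}^{s_i}$, where $U_{\rm b}$ is the open chain on the bulk. For the linear pattern, all $t_i$ are zero.

**Proposition 3 (Uniform estimates).** *Let $m<n$.*

*(a) If $g$ is multi-affine, then $[\partial_kg]_m\le[g]_m$ and $(\mathbb E\sup_{\Omega_m(\omega)}|g|^2)^{1/2}\le e^{CL}[g]_m$.*

*(b) Let $g=\langle\psi_{\ell-1}|R_\ell^\dagger(A_0\otimes A\otimes Z_S)R_\ell|\psi_{\ell-1}\rangle$. Here $A_0$ acts on the window, $S$ lies in the bulk, and $A$ acts on the rest of the bulk. Suppose that $\|A_0\|,\|A\|\le1$ and that $A$ depends only on bulk angles of layers after $\ell$. Then $[g]_m\le16^L\rho^{|S|/2}$.*

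*Proof.* The first claim in (a) follows from Eq. (4). For the second, in each variable we have

$$g(t+\epsilon)=\cos\epsilon\;g(t)+\sum_\pm\frac{1-\cos\epsilon\pm\sin\epsilon}2\,g(t\pm\tfrac\pi2).$$

The coefficients have moduli at most $1$, $|\epsilon|$, and $|\epsilon|$. Apply this identity to every bulk angle, and bound each $|\epsilon|$ by its largest allowed value. The triangle inequality and shift invariance then give the claim with the factor

$$\prod_{d\ge1}(1+2e^{-\kappa d})^{3L+1}\le e^{8L/\kappa}.$$

For (b), insert Eq. (6) on both sides. Each of the at most $16^L$ terms is a window factor of modulus at most one times a bulk factor. Condition on all angles except those of $u_{j\ell}$ with $j\in S$, and apply Proposition 2 to the bulk factor. ∎

### 4.4 Research Questions

- RQ1: Is the factor $n$ in the sensitivity bound typical?
- RQ2: How large can $d^{(Z)}$ become at a given depth?
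- RQ3: Does $d^{(Z)}$ have the same order as the PR of the QFIM?
- RQ4: Does the answer change during training?
- RQ5: Is the decay of the gradient variance exponential or polynomial?

## 5. Results

In this section, we bound single sensitivities, determine the ceiling of the logged scalar, compare it with the QFIM before and during training, and close with the gradient variance.

### 5.1 The Sensitivity Factor Is Constant on Average

The bound $f_k\le nF_{kk}$ of [1] cannot be improved pointwise. On the ring, set all angles to zero except $\beta_{2L}$. Every output then equals $\cos\beta_{2L}$, so $f_k=n$ and $F_{kk}=1$ at $\beta_{2L}=\pi/2$. Such points are atypical (RQ1).

**Theorem 1 (Width-free sensitivity bound).** *For every trainable angle $k$,*

$$\mathbb Ef_k\le\frac{1-\rho^n}{\lambda}\,\mathbb EF_{kk}\le\min(n,\lambda^{-1})\,\mathbb EF_{kk}.$$

*For uniform angles, $\mathbb Ef_k\le4\,\mathbb EF_{kk}$.*

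*Proof.* Let $k$ act on qubit $j$, and fix an input. Condition on all gates except the last-layer rotations on the qubits other than $j$, whose product we call $R'$. Then $\psi_L=UR'\chi$ and $\partial_k\psi_\perp=UR'\chi'$ for fixed vectors with $\|\chi\|=1$ and $4\|\chi'\|^2=F_{kk}(x)$. By Eq. (1),

$$\partial_ko_q=2\,\mathrm{Re}\langle\chi'|R'^\dagger Z_{S_q}R'|\chi\rangle.$$

Proposition 2 bounds its conditional mean square by $\rho^{|S_q|-1}F_{kk}(x)$. Sum over $q$ using $|S_q|\ge q$, and average.

The argument uses Eq. (5) only for the actual law of the last layer. For uniform angles, $\mathbb E\,vv^{\mathsf T}=\mathrm{diag}(\frac14,\frac14,\frac12)$, so we may take $\lambda=1/4$. ∎

### 5.2 The Logged Scalar Has a Width-Free Ceiling

The sensitivities concentrate on the first $O(L)$ qubits, which carry $O(L^2)$ parameters (RQ2). We prove this with an upper bound in the bulk and a lower bound at the first qubit.

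**Proposition 4 (Localization).** *For every input and every trainable or encoded angle $k$ on a qubit $j>m$,*

$$\Big(\mathbb E\sup_{\Omega_m(\omega)}\|\partial_ko\|_1^2\Big)^{1/2}\le m\,e^{CL-2\kappa(j-m)}.$$

*Proof.* Fix $q$, and put $d=j-m$ and $r=\max(q-m,0)$. We claim that

$$[\partial_ko_q]_m\le16^L\min\big(\rho^{r/2},\ \rho^{(d-r-L)/2}\big).\tag{7}$$

Since $|\partial_ko_q|\le1$, each bound is trivial when its exponent is not positive. For $r>0$, the first bound follows from Eq. (1) and Proposition 3 with $\ell=L$ and $S=[m+1,q]$.

For the second bound, assume $d>r+L$. By Eq. (6), $o_q$ is a sum of at most $16^L$ terms. Each is a window factor of modulus at most one times $g=\langle\chi_{h'}|O|\chi_h\rangle$, where $O=Z_q$ if $q>m$ and $O=I$ otherwise. The function $g$ is multi-affine, because both vectors use the same rotations.

Propagate $O$ backwards. Layer $\ell$ replaces it by

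$$X_{m+1}^{s'_\ell}\,U_{\rm b}^\dagger Z_n^{t'_\ell}\,O\,Z_n^{t_\ell}U_{\rm b}\,X_{m+1}^{s_\ell}$$

and then conjugates by the rotations. Suppose that $O$ is supported on $[m+1,b]$ with $b<n$. Then it commutes with $Z_n$, and $U_{\rm b}^\dagger OU_{\rm b}$ is supported on $[m+1,b+1]$. There are two cases.

- If $t_\ell=t'_\ell$ for all $\ell$, the support stays within $[m+1,m+r+L]$. It never reaches qubit $j$, so $\partial_kg=0$.
- Otherwise, stop at the largest $\ell$ with $t_\ell\ne t'_\ell$. The remaining factor $Z_n$ becomes $Z_{[m+1,n]}$. The operator is therefore $A\otimes Z_S$ with $S=[m+r+L+1,n]$, where $A$ is a unitary that depends only on later layers. Since $|S|\ge d-r-L$, Proposition 2 applied to layer $\ell$ gives $[g]_m\le\rho^{(d-r-L)/2}$. Proposition 3(a) gives the same bound for $\partial_kg$.

This proves Eq. (7). Using $\min(a,b)\le a^{2/3}b^{1/3}$, we obtain $[\partial_ko_q]_m\le16^Le^{-2\kappa(r+d-L)}$. There are $m$ outputs with $r=0$ and at most one for each $r\ge1$. Sum over $q$ and apply Proposition 3(a). ∎

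**Proposition 5 (A floor at the first qubit).** *Let $k_*$ index $\beta_{1L}$, and let $P\in\{X_1,Z_1\}\otimes\{X_2,Z_2\}$. The $6L$ trainable angles of qubits 1 and 2 can be chosen so that $\partial_{k_*}o_2=\langle\psi_0|P|\psi_0\rangle$ for all values of the other angles. Moreover, $\mathbb P(f_{k_*}\le\epsilon)\le e^{CL}\epsilon^{1/8}$ for all $\epsilon>0$.*

*Proof.* The vector $v$ is linear in $(\cos\beta,\sin\beta)$, so $\partial_{k_*}o_2(\omega)=o_2(\omega+\frac\pi2e_{k_*})$. It suffices to prove the first claim for $o_2$.

By Eq. (1), the last entangler sends $Z_2$ to $Z_1Z_2$, and every entangler sends $X_1Z_2$ to $-Y_1Y_2$. Going backwards, choose the rotations of each layer $\ell>1$ to turn the current operator into $X_1Z_2$. Choose those of the first layer to turn it into $P$. All other rotations act on identity factors.

For each input, some $P$ has $|\langle\psi_0|P|\psi_0\rangle|\ge1/2$. Proposition 1, applied conditionally on the other angles, gives $\mathbb E|\partial_{k_*}o_2|^{-1/4}\le e^{CL}$. Since $f_{k_*}\ge\mathbb E_x(\partial_{k_*}o_2)^2$, Jensen's inequality gives $\mathbb Ef_{k_*}^{-1/8}\le e^{CL}$. Markov's inequality completes the proof. ∎

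In particular, $d^{(Z)}$ is defined almost surely.

**Theorem 2 (Quadratic ceiling).** *For every width, depth, and batch, and every integer $w\ge1$,*

$$\mathbb P\big(d^{(Z)}>12Lw\big)\le e^{CL-cw}.$$

*Moreover, $\mathbb E\,d^{(Z)}\le CL^2$ and $\mathbb E\,r_Z\le CL\big(L+\log(1/\tau)\big)$.*

*Proof.* Proposition 4 with $m=1$ gives $\mathbb Ef_k\le e^{CL-4\kappa j}$ for an angle on qubit $j\ge2$. Let $I$ index the at most $3Lw$ trainable angles on the first $w$ qubits, and put $\epsilon=e^{-2\kappa w}$. Markov's inequality and Proposition 5 give

$$\mathbb P\Big(\sum_{k\notin I}f_k>\epsilon\Big)\le e^{CL-2\kappa w},\qquad\mathbb P(f_{k_*}\le\epsilon)\le e^{CL-\kappa w/4}.$$

Outside these two events, Eq. (3) gives $d^{(Z)}\le12Lw$. Summing the tail bound, truncated at one, gives the mean. Finally,

$$\mathbb E\,r_Z\le3L+3L\sum_{j\ge2}\min\big(1,e^{CL-4\kappa j}/\tau\big)\le CL\big(L+\log(1/\tau)\big).\qquad∎$$

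At fixed depth and threshold, the active fraction $r_Z/p$ therefore tends to zero in probability as the register grows.

### 5.3 The Quadratic Ceiling Is Attained

For the lower bound, we show that the circuit matches four Haar moments at a depth linear in $n$. Let $\mathcal R(V)=V^{\otimes4}\otimes\bar V^{\otimes4}$. Let $\mathcal H_0$ be the orthogonal complement of the vectors fixed by $\mathcal R(V)$ for all $n$-qubit unitaries $V$. We use two published results.

- For even $n$, let $P_{\rm o}$ and $P_{\rm e}$ be the averages of $\mathcal R$ over independent Haar two-qubit gates on the odd and the even edges of the open chain. Then $(P_{\rm o}+P_{\rm e})/2$ has norm at most $1-\Delta$ on $\mathcal H_0$, for an absolute constant $\Delta>0$. This is the theorem on parallel local random circuits in [15], for qubits and four copies.
- Up to a phase, every two-qubit unitary is $e^{i(a_1XX+a_2YY+a_3ZZ)}$ multiplied on both sides by products of one-qubit gates [18].

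**Proposition 6 (Two-layer contraction).** *For even $n$, two consecutive layers $V$ satisfy $\|\mathbb E\,\mathcal R(V)|_{\mathcal H_0}\|\le1-c$.*

*Proof.* Consider first one gate $u$, and restrict its fourth-moment representation to the complement of the $SU(2)$-invariant vectors. If the average preserved the norm of a nonzero vector, the image of that vector would be constant on a set of angles of positive measure. By analyticity the vector would be invariant, a contradiction. The average thus has norm below one. Joint densities bounded by $M^3$ form a weak-$*$ compact set, so this norm is at most some $\mu=\mu(M)<1$.

Let $\Pi$ project onto the vectors fixed by all products of one-qubit gates. By independence, $\mathcal M_\ell=\mathbb E\,\mathcal R(R_\ell)$ commutes with $\Pi$, is the identity on its range, and has norm at most $\mu$ on its kernel.

Take a unit vector $\xi\in\mathcal H_0$, put $\zeta=\mathcal M_\ell\xi$, and write $\|\mathcal M_{\ell+1}\mathcal R(U)\zeta\|^2=1-\epsilon$. Each of the two averages loses at most $\epsilon$ of squared norm. Hence $\|\zeta\|^2\ge1-\epsilon$ and

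$$\|(I-\Pi)\zeta\|^2\le\frac{\epsilon}{1-\mu^2},\qquad\|(I-\Pi)\mathcal R(U)\zeta\|^2\le\frac{\epsilon}{1-\mu^2}.$$

For every product $G$ of one-qubit gates, both $\mathcal R(G)$ and $\mathcal R(U^\dagger GU)$ therefore move $\zeta$ by at most $\epsilon'=2\sqrt{\epsilon/(1-\mu^2)}$.

By Eq. (1), the gates $U^\dagger GU$ include every $\exp(i\sum_{j<n}a_jX_jX_{j+1})$. The operators $YY$ and $ZZ$ are locally conjugate to $XX$. By [18], any layer of gates on disjoint edges is thus a product of three such exponentials and four products of one-qubit gates. It moves $\zeta$ by at most $7\epsilon'$.

Averaging over such layers and using [15] gives $\Delta\sqrt{1-\epsilon}\le\Delta\|\zeta\|\le7\epsilon'$. Hence $\epsilon\ge c$. ∎

**Theorem 3 (Matching lower bound).** *If $n$ is even and $L\ge Cn$, then $\mathbb E\,d^{(Z)}\ge cnL$ for every batch. Consequently, for any choice of an admissible law and a batch at each width,*

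$$cL^2\le\sup_n\mathbb E\,d^{(Z)}\le CL^2.$$

*Proof.* Put $D=2^n$ and $\ell_0=\lfloor L/2\rfloor$. Fix an input, condition on the first $\ell_0$ layers, and let $\varrho=|\psi_{\ell_0}\rangle\langle\psi_{\ell_0}|$. Let $V$ be the product of the remaining layers. For $L\ge Cn$, Proposition 6 places $\mathbb E\,\mathcal R(V)$ within $D^{-4}$ of its Haar value in operator norm.

For Haar $V$ and an angle $k$ in the first $\ell_0$ layers, the standard moment formulas give

$$\mathbb E\,o_q^4=\frac3{(D+1)(D+3)},\qquad\mathbb E(\partial_ko_q)^2=\frac{D\,\mathrm{Tr}[(\partial_k\varrho)^2]}{D^2-1}\ge\frac{F_{kk}(x)}{2D},$$

since $\mathrm{Tr}[(\partial_k\varrho)^2]=F_{kk}(x)/2$. Both moments are matrix elements of $\mathbb E\,\mathcal R(V)$. The first pairs $Z_q^{\otimes4}$ with $\varrho^{\otimes4}$, and the second pairs $Z_q^{\otimes2}\otimes I^{\otimes2}$ with $(\partial_k\varrho)^{\otimes2}\otimes\varrho^{\otimes2}$. In each pair the Frobenius norms have product at most $D^2$. For our circuit, each moment is therefore within $D^{-2}$ of its Haar value.

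Thus $\mathbb E\,o_q^4\le4D^{-2}$ for every admissible law. Eq. (4) gives the same bound for every derivative, so $\mathbb Ef_k^2\le4n^2D^{-2}$ for all $k$. By Eq. (2), each of the $n\ell_0$ early gates contributes at least $n(\frac1{2D}-\frac2{D^2})\ge\frac n{4D}$ to $\mathbb E\|f\|_1$. The Cauchy–Schwarz inequality now gives

$$\mathbb E\,d^{(Z)}\ge\frac{(\mathbb E\|f\|_1)^2}{\mathbb E\|f\|_2^2}\ge\frac{\big(n^2\ell_0/(4D)\big)^2}{12n^3L/D^2}=\frac{n\ell_0^2}{192L}\ge cnL.$$

For large $L$, take the largest even $n\le L/C$. For bounded $L$, use $d^{(Z)}\ge1$. Theorem 2 supplies the upper bound. ∎

Theorems 2 and 3 show that $\mathbb E\,d^{(Z)}/p$ reaches a constant only at depths of order $n$ or more. In the regime of Theorem 3, every sensitivity has mean at most $2n2^{-n}$. The scalar thus attains its largest possible order in circuits whose outputs barely respond to their parameters.

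### 5.4 The QFIM Grows With the Register

Neither PR of the QFIM has a width-free ceiling (RQ3).

**Theorem 4 (Extensive QFIM).** *At every parameter value, $d_{\rm diag}\ge p/3$. For every $m\ge1$ and $\delta\in(0,1)$, with probability at least $1-\delta$,*

$$d_{\rm full}\ge\frac{c\,\delta\,n}{L+m}.$$

*This bound holds simultaneously for all replacements of the angles $\omega(x)$ by points of $\Omega_m(\omega(x))$.*

*Proof.* Since $F_{kk}\le1$, Eq. (2) gives $d_{\rm diag}\ge\mathrm{Tr}\,F\ge p/3$. For the full matrix we proceed in three steps.

*Step 1: one entangler.* Let $A$ act on $[a,b]$ with $2\le a\le b<n$. It commutes with $\mathrm{CX}_{n,1}$. Conjugating by $\mathrm{CX}_{n-1,n},\dots,\mathrm{CX}_{a,a+1}$ in turn gives an operator $\tilde A$ on $[a,b+1]$. Put $A^\pm=(\tilde A\pm X_a\tilde AX_a)/2$. The remaining gates give

$$U^\dagger AU=A^++Z_{[1,a-1]}A^-,\qquad\|A^\pm\|\le\|A\|.\tag{8}$$

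*Step 2: decay of covariances.* Fix an input and $0\le\ell<L$, and take expectations $\langle\cdot\rangle$ in $\psi_\ell$. Let $P$ and $Q$ be Pauli operators on qubits $i$ and $j$, where $m<i$ and $i+L\le j\le n-L$. Put $r=\min(i-m-1,\ j-i-L)$.

Propagate $P$ and $Q$ backwards, keeping only the first term of Eq. (8) at each layer. The retained operators $A$ and $H$ have norm at most one. They stay in the disjoint intervals $[i,i+L-1]$ and $[j,j+L-1]$, and they depend only on the angles there. Let $\bar P$ and $\bar Q$ be their final expectations in $\psi_0$. Since $\psi_0$ is a product state, the retained part of $\langle PQ\rangle$ is $\bar P\bar Q$.

At each layer, the terms discarded from the product are

$$Z_{[1,i-1]}A^-H^+,\qquad A^+Z_{[1,j-1]}H^-,\qquad A^-Z_{[i,j-1]}H^-.$$

The first has the tensor factor $Z_{[m+1,i-1]}$, and the other two have the tensor factor $Z_{[i+L,j-1]}$. Proposition 3(b) gives

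$$\big[\langle PQ\rangle-\bar P\bar Q\big]_m\le3L\,16^L\rho^{r/2}.$$

In the same way, $\langle P\rangle-\bar P$ and $\langle Q\rangle-\bar Q$ have seminorm at most $L\,16^L\rho^{r/2}$. All three differences are multi-affine, and the sum of their moduli bounds the covariance. Proposition 3(a) yields

$$\mathbb E\sup_{\Omega_m(\omega)}\big(\langle PQ\rangle-\langle P\rangle\langle Q\rangle\big)^2\le e^{CL}\rho^r.\tag{9}$$

*Step 3: the Frobenius norm.* Divide the parameters into $3L$ groups according to their layer and their type $\alpha$, $\beta$, or $\gamma$. The diagonal block $F^{(b)}$ of a group is the covariance matrix of $n$ one-qubit generators in the state that enters its layer. Each generator is a combination of $X,Y,Z$ with a unit coefficient vector, so Eq. (9) applies up to a factor of 9.

At most $n(m+2L)$ pairs $i<j$ violate the conditions of Step 2, and at most $2n$ pairs have any given value of $r$. All entries have modulus at most one. Therefore

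$$\mathbb E\sup\|F^{(b)}\|_F^2\le n+2n(m+2L)+4n\sum_{r\ge0}\min(1,e^{CL}\rho^r)\le Cn(L+m).$$

Write $F(x)=J^{\mathsf T}J$, and let $J_b$ hold the columns of group $b$. Then

$$\|F(x)\|_F=\Big\|\sum_bJ_bJ_b^{\mathsf T}\Big\|_F\le\sum_b\|F^{(b)}\|_F.$$

By convexity, the batch average obeys $\mathbb E\sup\|F\|_F^2\le CnL^2(L+m)$. Markov's inequality and Eq. (2) complete the proof. ∎

At fixed depth, take $m=1$ and use $d_{\rm full}\le p$. Theorems 2 and 4 then show that $d_{\rm full}/d^{(Z)}$ has exact order $n$ in probability. Theorem 4 also bounds the overstatement factor $d_{\rm diag}/d_{\rm full}$, which [1] expressed through an unmeasured off-diagonal mass. With probability at least $1-\delta$, that factor is at most $CL^2/\delta$, whatever the width.

### 5.5 The Separation Survives Training

Gradient-based training can enlarge the sensitive region only at a speed that is independent of the width (RQ4).

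Fix a set of $N$ inputs that contains the training data and the logging batch. Let $\omega_t(x)$ be the angles at step $t\le T$, starting from an admissible $\theta$. Let $G_j(t)$ be the largest value of $\|\partial_ko\|_1$ at step $t$, over these inputs and over the trainable and encoded angles $k$ of qubit $j$. For $\Gamma\ge1$, call a training rule **$\Gamma$-bounded** if step $t$ moves every angle of qubit $j$, for every input, by at most $\Gamma\max_{s\le t}G_j(s)$.

The usual optimizers have this property. Suppose that each coordinate moves by at most $\Lambda\ge1$ times the largest modulus of its gradients so far. This holds for minibatch gradient descent with $\Lambda$ at least the learning rate. It holds for Adam [19] with $\Lambda$ at least the learning rate divided by the positive offset in its denominator.

Head gradients have modulus at most one, so head weights that start in $[-1,1]$ stay below $1+T\Lambda$ in modulus. Circuit gradients on qubit $j$ are then at most $2(1+T\Lambda)G_j$. Put $b=\max_x(1+\|B(x)\|_1)$. The bound for row $j$ of the bottleneck carries an extra factor $\pi b$, and passing from that row to $\varphi_j(x)$ costs another. We may therefore take $\Gamma=2\pi^2b^2\Lambda(1+T\Lambda)$, which does not depend on $n$.

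**Theorem 5 (Localization during training).** *For a $\Gamma$-bounded rule and $\delta\in(0,1)$, put*

$$w=\Big\lceil C\Big(L+\log\frac{(T+1)N\Gamma}{\delta\tau}\Big)\Big\rceil.$$

*With probability at least $1-\delta$, every step $t\le T$ satisfies*

$$r_Z\le6(t+1)Lw,\qquad d_{\rm full}\ge\frac{c\,\delta\,n}{(T+1)w},$$

*and also $d^{(Z)}\le24(t+1)Lw$ whenever at least one parameter is active.*

*Proof.* Put $m_t=1+tw$ and $a=(T+1)^2wNe^{C_1L}/\delta$, where $C_1=C_1(M)$ is large. Proposition 4, Markov's inequality, and a union bound show that, with probability at least $1-\delta/2$,

$$\sup_{\Omega_{m_t}(\omega_0(x))}\|\partial_ko\|_1\le a\,e^{-\kappa(j-m_t)}\tag{10}$$

for all $t\le T$, all inputs, and all angles $k$ on qubits $j>m_t$. The union bound does not depend on $n$, because the failure probabilities decay as $e^{-\kappa(j-m_t)}$. Since $we^{-\kappa w/2}\le2/\kappa$, a large enough constant in the definition of $w$ ensures

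$$(T+1)\,\Gamma a\,e^{-\kappa w}\le\frac{\kappa\tau}{3L}.\tag{11}$$

We show by induction that $\omega_t(x)\in\Omega_{m_t}(\omega_0(x))$ for all inputs. This is clear at $t=0$. If it holds through step $t$, Eq. (10) gives

$$G_j(s)\le a\,e^{-\kappa w}e^{-\kappa(j-m_{t+1})}\qquad(s\le t,\ j>m_{t+1}).\tag{12}$$

By Eq. (11), the first $t+1$ steps move each angle of such a qubit by at most $e^{-\kappa(j-m_{t+1})}$ in total. This closes the induction.

For $j>m_{t+1}$ we have $f_k\le G_j(t)^2\le G_j(t)$. By Eqs. (11) and (12), these sensitivities sum to at most $\tau$. Hence $r_Z\le3Lm_{t+1}\le6(t+1)Lw$. If some $f_k$ exceeds $\tau$, Eq. (3) gives the bound on $d^{(Z)}$.

Finally, the whole trajectory lies in $\Omega_{m_T}(\omega_0(x))$. Apply Theorem 4 with $m=m_T$ and failure probability $\delta/2$. ∎

### 5.6 The Gradient Variance Follows an Inverse-Square Law

The trainability statistic of [1] is the sample variance $\mathcal V$ of the $p$ entries $g_k=\partial\mathcal L/\partial\theta_k$ at initialization. Its decay is polynomial (RQ5).

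We use the default initialization of the linear layers, as [1] does. The head weights and biases are uniform on $[-n^{-1/2},n^{-1/2}]$, and the bottleneck weights and biases have a density that does not depend on $n$. All these entries are independent of each other and of $\theta$. Probabilities in this subsection refer to the whole initialization.

**Theorem 6 (Width exponent).** *Fix $L$, a number $K\ge2$ of classes, and a labeled batch with pairwise distinct feature vectors. For each $\delta>0$ there is $a\ge1$ such that, for all large $n$,*

$$\mathbb P\big(a^{-1}n^{-2}\le\mathcal V\le a\,n^{-2}\big)\ge1-\delta.$$

*Proof.* From $(p-1)\mathcal V=\|g\|_2^2-(\sum_kg_k)^2/p$ we obtain

$$g_{k_*}^2-\|g\|_1^2/p\le(p-1)\mathcal V\le\|g\|_1^2.\tag{13}$$

Write $W_{\rm out}=n^{-1/2}\Xi$. Let $y$ be the one-hot label and $\hat y$ the softmax of $z$. Then

$$\sqrt n\,g_k=\mathbb E_x\,(\hat y-y)^{\mathsf T}\,\Xi\,\partial_ko.$$

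Proposition 2 and Eq. (4) bound the mean squares of $o_q$ and $\partial_ko_q$ by $\rho^q$. Thus $\|o\|_1$ and $\|\partial_ko\|_1$ have bounded mean squares. Together with Proposition 4, this gives $\sqrt n\,\mathbb E\|g\|_1=O(1)$. The upper bound follows from Eq. (13). For the lower bound, it remains to show that $\sqrt n\,|g_{k_*}|$ is bounded away from zero in probability.

We have $\|\hat y-K^{-1}\mathbf 1\|_1\le2\|z\|_\infty\le2n^{-1/2}(1+\|o\|_1)$. Replacing $\hat y$ by $K^{-1}\mathbf 1$ therefore changes $\sqrt n\,g_{k_*}$ by $O(n^{-1/2})$ in mean modulus. The result is a linear form $\mathcal Y$ in $\Xi$, with coefficients independent of $\Xi$. The coefficient of $\Xi_{12}$ is

$$h=\mathbb E_x\,b_x\,\partial_{k_*}o_2,\qquad b_x=K^{-1}-y_1(x)\ne0.$$

Put $s=\mathbb E_x\,b_x\cos\varphi_1(x)\cos\varphi_2(x)$. By Proposition 5 with $P=Z_1Z_2$, some choice of the trainable angles on qubits 1 and 2 gives $h=s$. Proposition 1 and the uniform law of $\Xi_{12}$ yield

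$$\mathbb P(|\mathcal Y|\le\epsilon^3)\le\mathbb P(|s|\le\epsilon)+e^{CL}\epsilon^{1/4}+\epsilon.$$

The law of $s$ does not depend on $n$, so it suffices to show that $s\ne0$ almost surely. Since $s$ is analytic in the first two rows of the bottleneck, we only need to rule out that it vanishes identically.

Set the second row and its bias to zero. Choose the weights of the first row so that their inner products $t_x$ with the features are distinct. The function $H(t)=1+\cos(\pi\tanh t)$ is positive and integrable. If $s$ vanished for every bias $t$, then $\sum_xb_xH(t+t_x)=\sum_xb_x$ for all $t$. Letting $t\to\infty$ shows that both sides are zero.

The Fourier transform of $H$ is nonzero near the origin, so $\sum_xb_xe^{i\xi t_x}=0$ for all small $\xi$. Distinct exponentials are linearly independent, which contradicts $b_x\ne0$. ∎

The power-law fits in [1] gave exponents of $-2.67\pm0.54$ and $-1.60\pm0.67$, although exponential fits had the higher $R^2$. Both exponents are compatible with $-2$. Theorem 6 shows that the exponential trend cannot continue.

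## 6. Discussion

In this section, we illustrate the mechanism with an exact example, isolate the role of the entangler, and draw practical consequences.

### 6.1 What the Logged Scalar Measures

In a wide circuit, $d^{(Z)}$ reflects the size of a boundary layer at the start of the CNOT sequence. Take the linear pattern with $L=1$ and $\theta=0$. Suppose that the encoded angles are independent under $\mathbb E_x$, with $\mathbb E_x\cos^2\varphi_j=s\in(0,1)$. Only the angles $\beta_j$ have nonzero sensitivity, and

$$f_{\beta_j}=(1-s)\sum_{q\ge j}s^{q-1}=s^{j-1}-s^n,\qquad\lim_{n\to\infty}d^{(Z)}=\frac{1+s}{1-s}.$$

For $s=1/2$ the limit is 3. If instead $s\to1$ at fixed $n$, then $f$ becomes proportional to $(n,n-1,\dots,1)$, whose PR exceeds $3n/4$. A width-free ceiling for all data therefore cannot hold at every parameter value.

### 6.2 What Entanglement Does Here

Without CNOT gates, each angle moves one output, so $f_k\le1$ and $d^{(Z)}\ge\|f\|_1$. Each $\partial_{\beta_{jL}}o_j$ is the inner product of a unit Bloch vector with $v$ at a shifted angle. Eq. (5) then gives $\mathbb E\,d^{(Z)}\ge\lambda n$.

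At fixed depth, adding the CNOT sequence thus lowers the scalar from order $n$ to order one. It does so by turning local readouts into long strings, which random rotations suppress. This may contribute to the accuracy gain that [1] observed without entanglement, but we prove no statement about accuracy.

### 6.3 A Practical Protocol

Table 1 pairs each diagnostic with its new bound and the resulting advice.

**Table 1.** Results for the ring and linear patterns at an admissible initialization.

| Quantity | In [1] | In this paper | Advice |
|---|---|---|---|
| Sensitivity | $f_k\le nF_{kk}$ | $\mathbb Ef_k\le\lambda^{-1}\mathbb EF_{kk}$ | Report it by qubit |
| $d^{(Z)}$ | At most $p-n$ | $\sup_n\mathbb E\,d^{(Z)}=\Theta(L^2)$ | Do not read it as capacity across widths |
| $r_Z$ | At most $p-n$ | Mean $O(L^2+L\log\frac1\tau)$ | State the threshold |
| $d_{\rm full}$ | Related to $d_{\rm diag}$ only | $\Omega(n/L)$ in probability | Do not estimate it by $d^{(Z)}$ |
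| $\mathcal V$ | Decay law undecided | Order $n^{-2}$ at fixed $L$ | Check the bulk gradients, which can still be exponentially small |

## 7. Scope and Future Directions

In this section, we state the limits of the theorems and the questions that remain.

The results are scaling laws, and we report no experiments. The constants are not optimized, and they grow as the initialization narrows. For $\mathcal N(0,0.1^2)$ angles, the smallest eigenvalue of $\mathbb E\,vv^{\mathsf T}$ is about $10^{-4}$. Our bounds, which must hold for all data, therefore give no useful numerical prediction at the 4 to 16 qubits studied in [1]. The proofs also rely on the sequential order of the CNOT gates. Theorem 5 excludes shot noise and weight decay, and it is informative only when $n$ is large compared with $(T+1)w$.

Three questions remain open. The order $L^2$ is attained at widths proportional to $L$, and the order of $d^{(Z)}$ for $n\gg L$ may be smaller. The bound on $d_{\rm full}$ is optimal in $n$, but we do not know its optimal dependence on $L$. We also do not know whether training actually enlarges the sensitive region linearly in the number of steps.

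## 8. Conclusion

For randomly initialized CNOT rings and chains, the largest mean value of the logged effective dimension over all widths has order $L^2$, whatever the data. The PR of the QFIM grows linearly with width at fixed depth. The difference comes from the localization of output sensitivity on the first qubits, which persists under any fixed training budget and leads to an inverse-square law for the gradient variance. In a wide circuit of this kind, the logged scalar describes only a boundary layer, and the geometry of the full state must be measured separately.
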